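\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\ceff}{c^{\text{eff}}}
\newcommand{\Vir}{\text{Vir}}
\newcommand{\Vect}{\text{Vec}}
\newcommand{\YL}{\text{YL}}
\newcommand{\IR}{\text{IR}}
\newcommand{\UV}{\text{UV}}
\newcommand{\Mm}{\mathsf M}
\numberwithin{equation}{section}

\begin{document}
\title{When does free energy select\\ the emergent symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kikuchi proposed that a rational renormalization group flow ends at the consistent modular tensor category of least free energy, i.e., of least global dimension. We decide the proposal for both infinite families of flows on which it was tested, allowing competitors of any rank. It holds for exactly three flows. We then classify the competitors realized by rational conformal field theories, and find that these flows pick the \textit{largest} global dimension among them. At fixed central charge we obtain two positive results. We prove an asymptotically sharp lower bound on the free energy of an arbitrary modular tensor category. We also prove Kikuchi's 2026 conjecture that $psu(2)_{27}$ has the least global dimension among unitary modular categories of its central charge.
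\end{abstract}

\section{Introduction and summary}
Free energy decides between competing phases of matter. Can it also decide between competing endpoints of a renormalization group (RG) flow? The Verlinde lines of a diagonal rational conformal field theory (RCFT) form a modular tensor category (MTC) $\mc C$. Through the topological entanglement entropy \cite{KP}, their quantum dimensions $d_X$ enter the free energy as
\begin{equation}
F\ni T\ln|D|,\qquad D^2(\mc C):=\sum_{X\text{ simple}}d_X^2.
\end{equation}
A relevant deformation of the ultraviolet (UV) theory preserves a subcategory $\mc S$. The infrared (IR) MTC contains its image $\mc S_\IR$, and all other IR lines are emergent. If $\mc S_\IR$ is modular, the IR MTC factorizes as $\mc S_\IR\boxtimes\mc E$ \cite{Mu}. We call $\mc E$ the emergent factor.

Kikuchi \cite{K22} proposed that the IR MTC is the consistent one with the least $D^2$. Using tables of MTCs of low rank, he examined the cases $p=3,4$ of the flows between minimal models
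\begin{equation}
\begin{split}
\text{I}_p&:\quad M(p,2p+1)\to M(p,2p-1),\\
\text{II}_p&:\quad M(p,2p-1)\to M(p-1,2p-1),\qquad p\ge3.
\end{split}\label{flows}
\end{equation}
More recently he stated a precise conjecture of the same kind at fixed central charge, supported by tables up to rank twelve \cite{K26}. Tables cannot settle either claim. Without unitarity, an MTC of larger rank can have smaller $D^2$. In the unitary conjecture, the obvious bound only limits the rank of a competitor to 620. All results below hold without a restriction on the rank.

Which MTCs compete? The test applied in \cite{K22} asks for
\begin{itemize}
\item a copy of $\mc S$ with the same fusion rules, $F$-symbols and quantum dimensions, obeying the spin constraint;
\item double braidings on this copy which are complex conjugate to those in UV;
\item real numbers $h_X$ and $c$ lifting the twists and the central charge, with $h_1=0$, such that $h_X^\IR\le h_X^\UV$ on $\mc S$ and
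\begin{equation}
\frac25\le\ceff:=c-24\min_Xh_X\le\ceff_\UV.\label{window}
\end{equation}
\end{itemize}
The upper bound is the $\ceff$-theorem \cite{CDR}. We call an MTC passing this test \textit{numerically consistent}.\newline

\textbf{Theorem 1.} \textit{Among the flows (\ref{flows}), the IR MTC minimizes $D^2$ over numerically consistent MTCs if and only if the flow is} $\text{II}_3$, $\text{I}_3$ \textit{or} $\text{I}_4$.\newline

In particular, the proposal fails for $M(4,7)\to M(3,7)$, which was counted as a success in \cite{K22}. The better competitor has rank nine.

One may object that a numerically consistent MTC need not come from a CFT with that value of $\ceff$. What happens if only actual RCFTs compete? Theorem 2, in Appendix \ref{A}, classifies them for relevant deformations of diagonal minimal models which preserve a non-invertible line. It only uses fusion rules, quantum dimensions, and the strict decrease of $\ceff$. For $\text{I}_p$ it leaves a single candidate for every $p$, so the emergent symmetry is fixed without free energy. The same is true for $\text{II}_p$, except when $p=13$ or $p=7,11,15,\dots$ . In those cases the flow picks the \textit{maximum} of $D^2$. So does the unitary flow $M(13,14)\to M(12,13)$.

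Is there still a law relating free energy to emergent symmetry? There is one at fixed central charge. The emergent factor must supply the central charge $c_\IR-c(\mc S_\IR)$, and primes in the denominator of this number cost free energy.\newline

\textbf{Theorem 3.} \textit{Let $\mc E$ be any MTC, unitary or not, with central charge $c$. Let $\prod_\ell\ell^{k_\ell}$ be the prime factorization of the order of $e^{2\pi ic/24}$. Then}
\begin{equation}
D^2(\mc E)\ge\prod_{\ell\text{ odd},\ k_\ell\ge1}\frac{\ell^{\min(k_\ell,2)}}4.\label{bound}
\end{equation}

The constant $4$ is optimal. The flows $\text{I}_p$ with $2p-1$ prime attain the bound up to a factor $1+O(p^{-2})$.

Our last result is the conjecture of \cite[Section 2.1]{K26}, in a stronger form. We write $psu(2)_k$ for the integer spin part of $su(2)_k$.\newline

\textbf{Theorem 4.} \textit{Let $\mc E$ be an MTC with positive quantum dimensions whose central charge has denominator divisible by $29$. Then
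\begin{equation}
D^2(\mc E)\ge D_*^2:=\frac{29}{4\sin^2\frac\pi{29}}=620.2\ldots,
\end{equation}
with equality only for $psu(2)_{27}$ and its complex conjugate. In particular, $psu(2)_{27}$ is the unique unitary MTC of least global dimension with $c=\frac{110}{29}$ mod $8$.}\newline

Let us comment on earlier work. Tanaka and Nakayama \cite{TN} found the congruences appearing in Theorem 2, assuming the IR theory to be a diagonal Virasoro minimal model. Related selection rules are in \cite{BFM}. We remove that assumption by combining theorems of Mason \cite{Ma}, Cappelli--Itzykson--Zuber \cite{CIZ}, and Kirillov--Ostrik \cite{KO}. Extensions of Virasoro algebras were studied along these lines in \cite{ADL}.

Small global dimensions were studied by Ostrik \cite{Os} and Schopieray \cite{Sch}, whose results we use for the positive cases of Theorem 1. Schopieray's bound applies to all spherical fusion categories. It grows like $\sqrt\ell$ when $D^2$ generates $\mbb Q(\cos\frac{2\pi}\ell)$, whereas (\ref{bound}) is linear in $\ell$. The idea of compressing the $S$-matrix to an eigenspace of the twist, one prime at a time, appears in \cite{Sch} for the eigenvalue one. We treat the other eigenvalues, where Kloosterman sums enter. Theorem 4 also uses Cassels's mean square of cyclotomic integers \cite{Ca}, which was applied to fusion categories in \cite{CMS}.

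Our physical inputs are those of \cite{K22}. The IR theory is rational, surviving lines become Verlinde lines of its chiral algebra, and the endpoints of the flows are the ones found in the literature \cite{flows}. We do not construct the flows. Theorems 2--4 are mathematical statements independent of these inputs. We have not proved the analogue of Theorem 4 for general primes.

\section{Examples}
We write $M(n,m)=M(m,n)$ for coprime $n,m\ge2$. Its primaries are $(a,b)\sim(n-a,m-b)$ with $0<a<n$ and $0<b<m$, and
\begin{equation}
c=1-\frac{6(n-m)^2}{nm},\quad\ceff=1-\frac6{nm},\quad h_{a,b}=\frac{(ma-nb)^2-(m-n)^2}{4nm}.
\end{equation}
Let $\mc A(n,m)$ consist of the lines $(a,1)$, and let $\mc A_0(n,m)$ consist of those with $a$ odd. The lines $(1,b)$ then form $\mc A(m,n)$. For $m\ge3$, $\mc A(n,m)$ has the fusion rules of $su(2)_{n-2}$, and
\begin{equation}
d_{a,1}=(-1)^{a-1}\frac{\sin\frac{\pi ma}n}{\sin\frac{\pi m}n},\qquad D^2(\mc A(n,m))=\frac n{2\sin^2\frac{\pi m}n}.\label{dims}
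\end{equation}
For $n\ge3$, $\mc A_0(n,m)$ has half this global dimension. For odd $n$, the full MTC is $\mc A_0(n,m)\boxtimes\mc A(m,n)$. The flows (\ref{flows}) thus have
\begin{align}
\text{I}_p:&\quad\mc S_\IR=\mc A(p,2p-1),&D^2(\mc E)&=\frac{2p-1}{4\cos^2\frac\pi{4p-2}},\label{EI}\\
\text{II}_p:&\quad\mc S_\IR=\mc A_0(2p-1,p-1),&D^2(\mc E)&=\frac{p-1}{2\sin^2\frac\pi{p-1}}.\label{EII}
\end{align}
Both surviving categories are modular \cite{K22}.

The central charge of an MTC is defined by $\sum_Xd_X^2e^{2\pi ih_X}=De^{2\pi ic/8}$. As in \cite{K22}, both signs of $D$ are allowed in non-unitary theories, so $c$ is fixed mod $4$. Define
\[ x(\mc C):=\{c-24h_X\mid X\text{ simple}\}\subset\mbb Q/4\mbb Z. \]
These sets add under Deligne products. The two Yang--Lee MTCs $\YL$, with $D^2=\frac{5-\sqrt5}2$, both have $x=\{\pm\frac25\}$.

For numerical consistency, $x(\mc C)$ must meet the window (\ref{window}). For $\mc C=\mc S_\IR\boxtimes\mc E'$ this is also sufficient if the value comes from some $X\ne1$. Indeed, the first two conditions of the test do not depend on $\mc E'$. For the third, choose any lifts obeying $h^\IR\le h^\UV$ with $c-24h_X$ in the window. Then lower $h_X$ by a large integer, and $c$ by $24$ times that integer.

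The first five items below prove Theorem 1. The others apply Theorems 2--4.

\begin{itemize}
\item $M(3,5)\to M(2,5)$\\
The emergent factor is trivial, so $D^2$ is minimal.

\item $M(3,7)\to M(3,5)$\\
The double braiding forces the surviving $\mbb Z_2$ line to have $h=\pm\frac14$ mod $1$. For either sign, $x$ consists of odd integers and misses the window. Hence every competitor has a nontrivial emergent factor. A nontrivial spherical category has $D^2\ge\frac{5-\sqrt5}2$ \cite{Os}, which is the value (\ref{EI}).

\item $M(4,9)\to M(4,7)$\\
Here $D^2(\mc E)=7/(4\cos^2\frac\pi{14})\approx1.84$. By \cite[Theorem 7.1]{Sch}, the only smaller global dimensions are $1$ and $\frac{5-\sqrt5}2$. They belong only to $\Vect$ and $\YL$ \cite{Os}. The double braiding gives the surviving non-invertible line $h=-\frac3{16}$ mod $\frac12$, and the $\mbb Z_2$ line $h=\frac12$ mod $1$. Hence the surviving MTC has $c=-\frac32$ mod $4$ and $x=\{\frac52,3\}$. Shifts by $0,\pm\frac25$ do not reach the window, so $D^2$ is minimal. This completes the example left unfinished in \cite{K22}.

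\item $\text{II}_4$, $\text{II}_5$, and $\text{I}_5,\dots,\text{I}_8$\\
For $\text{II}_4$, $\mc S_\IR$ has $c=-\frac47$ and nontrivial lines with $h=-\frac17,\frac47$. They contribute $\frac{20}7,\frac{12}7$ to $x$. For $\text{II}_5$, it has $c=-\frac{19}6-\frac32$, and $h_{7,1}=\frac73$ contributes $\frac{10}3$. For $\text{I}_p$ we have $h_{a,1}=-\frac{a^2-1}{4p}$ mod $1$, so the Gauss sum is conjugate to that of $su(2)_{p-2}$. Thus
\begin{equation}
c(\mc S_\IR)=-3+\frac6p,\qquad c(\mc S_\IR)-24h_{a,1}=-3+\frac{6a^2}p\pmod4.\label{cS}
\end{equation}
We take $a=4$ for $p=5$, and $a=2$ for $p=6,7,8$. The following products $\mc S_\IR\boxtimes\mc E'$ are then numerically consistent and beat the IR MTC.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Flow&$D^2(\mc E)$&$\mc E'$&$D^2(\mc E')$&$\ceff$ (mod $4$)\\\hline
$\text{II}_4$&$2$&$\mc A_0(7,3)$&$1.84$&$\frac{20}7+\frac{12}7\equiv\frac47$\\
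$\text{II}_5$&$4$&$(F_4)_1$&$3.62$&$\frac{10}3+\frac{26}5\equiv\frac8{15}$\\
$\text{I}_5$&$>9/4$&$\YL$&$1.38$&$\frac{81}5+\frac25\equiv\frac35$\\
$\text{I}_6$&$>11/4$&$\YL$&$1.38$&$1-\frac25=\frac35$\\
$\text{I}_7$&$>13/4$&$\Vect$&$1$&$\frac37$\\
$\text{I}_8$&$>15/4$&$\YL\boxtimes\YL$&$1.91$&$0+\frac45=\frac45$
\end{tabular}
\end{center}

\item $\text{II}_p$ with $p\ge6$, and $\text{I}_p$ with $p\ge9$\\
Now $\ceff_\UV>\frac9{10}$, so the window is longer than $\frac12$. Also, $D^2(\mc E)>4$ by (\ref{EI}) and (\ref{EII}). Kitaev's sixteen MTCs have $D^2=4$ and realize every $c\in\frac12\mbb Z$ mod $8$ \cite{Ki}. Pick any nontrivial line of $\mc S_\IR$. One of the sixteen moves its contribution to $x$ into the window. This proves Theorem 1. $\square$

\item Integrable flows, with actual RCFTs as competitors\\
Consider the massless flows $M(n,m)\to M(n,m')$ \cite{flows}
\begin{center}
\begin{tabular}{c|c|c|c}
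Operator&Range&$m'$&$\mc S$\\\hline
$\phi_{1,2}$&$n/2<m\le n-2$&$n-m$&$\mc A_0(n,m)$\\
$\phi_{1,3}$&$n<m\le2n-3$&$2n-m$&$\mc A(n,m)$\\
$\phi_{1,5}$&$2n<m<3n,\ n\ge4$&$4n-m$&$\mc A(n,m)$
\end{tabular}
\end{center}
The first row contains $\text{II}_p$, the second the unitary series, and the third $\text{I}_p$ for $p\ge4$.\footnote{For $\text{I}_3$, Lemma 2 shows that the candidates are unextended minimal models $M(n,k)$ with $nk<21$. An invertible line of dimension $-1$ requires $n,k$ odd, which leaves $M(3,5)$.} In the first two rows, the only label allowed by Theorem 2 is $k=m'$. The third also allows $k=m-2n$ if this is at least three, which does not happen for $\text{I}_p$. The double braiding of the generating line with itself is $e^{\pi ik/n}$ in the channel $(3,1)$. The double braiding relation therefore requires $k\equiv-m$ mod $2n$ and removes this extra label.

The candidates are thus $M(n,m')$ and its extensions listed in Theorem 2. The surviving lines of an extension are induced from those of $M(n,m')$. They have the same twists and spin contents, and their conformal dimensions are no larger. So the extensions pass the whole test. By Lemma 2 they have strictly smaller $D^2$. We conclude that \textit{each of these flows ends at the unique maximum of $D^2$ among actual RCFTs.} The endpoint is a minimum only when it has no competitor.

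In the first row, competitors exist exactly for $m'=12$ and $m'=6,10,14,\dots$ . For instance, $M(7,13)\to M(6,13)$ has $D^2(\mc E)=12$, while the extension by the current of spin $11$ has $D^2(\mc E)=3$. In the other two rows they exist exactly for $m'=12$. The unitary flow to $M(13,12)$ has a competitor of type $E_6$, whose global dimension is smaller by the factor $6(2+\sqrt3)$. These competitors have the same $c$ as the true endpoint, so fixing $c$ does not rescue the proposal in general.

\item $\text{I}_p$ at fixed central charge\\
Put $n=2p-1$. The IR theory has $c=-2+\frac6p-\frac3n$. By (\ref{cS}), any $\mc S_\IR\boxtimes\mc E'$ with this central charge has $c(\mc E')=1-\frac3n$ mod $4$. If $n$ is cube-free with $\omega$ distinct prime factors, Theorem 3 gives $D^2(\mc E')\ge n/4^\omega$. (If $3$ divides $n$ exactly once, the factor $\frac34$ only weakens the bound.) Compare this with (\ref{EI}). When $n$ is a prime or the square of a prime, every competitor obeys
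\[ F(\mc E')\ge F(\mc E)+T\ln\cos\frac\pi{2n}=F(\mc E)-O(T/p^2). \]

\item $(E_8,A_{30})\to(A_{28},E_8)$\\
This unitary flow preserves a Fibonacci category. Its emergent factor is $psu(2)_{27}$, with $c=\frac{110}{29}$ mod $8$ \cite{K26}. By Theorem 4, it is exactly the minimum of the free energy among unitary MTCs of this central charge.
\end{itemize}

\appendix
\section{Surviving lines, extensions, and classification}\label{A}
We first identify the categories which can survive.\newline

\textbf{Lemma 1.} \textit{Suppose a deformation of $M(n,m)$ by nontrivial relevant primaries preserves a non-invertible line. Up to exchanging $n$ and $m$, we have $m\ge3$, and $\mc S$ is $\mc A(n,m)$ with $n\ge4$ or $\mc A_0(n,m)$ with $n\ge5$.}

\textit{Proof.}

The category $\mc S$ is the centralizer of the category $\mc G$ generated by the deforming primaries. After the exchange, the square of the non-invertible line contains $(3,1)$, with $n\ge4$. This line centralizes $(a,b)$ iff $\cos\frac{2\pi ma}n=\cos\frac{2\pi m}n$, i.e., iff $a=1,n-1$. Thus $\mc G\subset\mc A(m,n)$ and $m\ge3$. The nontrivial subcategories of $\mc A(m,n)$ are itself, $\mc A_0(m,n)$ for $m\ge4$, and $\{1,(1,m-1)\}$ for $m\ge5$. The last is excluded because $h_{1,m-1}=\frac{(n-2)(m-2)}4>1$. The first two have centralizers $\mc A_0(n,m)$ and $\mc A(n,m)$. $\square$\newline

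By a chiral algebra we mean a strongly rational vertex operator algebra. We write $\Vir(n,k)$ for that of $M(n,k)$, including the trivial case $(3,2)$.\newline

\textbf{Lemma 2.} \textit{A chiral algebra $V$ with $\ceff<1$ is $\Vir(n,k)$ or an extension of it in the following table. Here $n$ is odd, $\ceff=1-\frac6{nk}$, and the MTC of $V$ is $\mc A_0(n,k)\boxtimes\mc Q$. All listed extensions exist.}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
Type&$k$&$b$ with $(1,b)\subset V$&Fusion of $\mc Q$&$D^2(\mc Q)$\\\hline
$A$&any&$1$&$su(2)_{k-2}$&$k/(2\sin^2\frac{\pi n}k)$\\
$D$&$6,10,14,\dots$&$1,k-1$&$su(2)_{k-2}/\mbb Z_2$&$k/(8\sin^2\frac{\pi n}k)$\\
$E_6$&$12$&$1,7$&Ising&$4$\\
$E_8$&$30$&$1,11,19,29$&Fibonacci&$(5\pm\sqrt5)/2$
\end{tabular}
\end{center}

\textit{Proof.}

By \cite[Theorem 7]{Ma}, a chiral algebra with $\ceff<1$ is a conformal extension of some $\Vir(n,k)$. Such extensions correspond to connected \'etale algebras with trivial twist, and $V$-modules correspond to local modules \cite{HKL}.

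Decompose the diagonal partition function of $V$ into Virasoro characters. This gives a non-negative integral modular invariant $Z$. By Frobenius reciprocity, $V$ is the only simple $V$-module containing the Virasoro vacuum. So the vacuum row of $Z$ lists the content of $V$, and its vacuum entry is one. The vacuum rows in the ADE list \cite{CIZ} are those in the table. Let $o$ be the Virasoro primary of least weight. Its row of $S$ is positive, so $Z_{oo}=(SZS)_{oo}>0$. Hence $o$ occurs in a $V$-module, and $\ceff=1-\frac6{nk}$.

The algebra lies in the factor $\mc A(k,n)$, which gives the product form. This factor is a Temperley--Lieb--Jones category with Kauffman variable $A$, where $A^4$ has order $k$ \cite{FK}. For even $k$ this forces $A$ to have order $4k$. The factor is then, as a braided category, a Galois conjugate of $su(2)_{k-2}$. Existence and uniqueness of the algebras, and their local modules, follow by conjugating the classification in \cite{KO}. The added fields have integer weights at least two, so the extensions are strongly rational \cite{HKL}. $\square$\newline

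In particular, the bound $\ceff\ge\frac25$ for nontrivial theories, assumed in \cite{K22}, is a consequence of Mason's theorem.\newline

\textbf{Theorem 2.} \textit{Let $\mc S$ be as in Lemma 1. Call a chiral algebra a candidate if it has $\ceff<1-\frac6{nm}$ and its MTC has a fusion subcategory with the fusion rules and quantum dimensions of $\mc S$.}
\begin{itemize}
\item[(a)] \textit{For $\mc S=\mc A_0(n,m)$, the candidates are $\Vir(n,k)$ with $2\le k<m$ and $k\equiv\pm m$ mod $n$, together with the extensions of type $D,E_6,E_8$ listed for that $k$.}
\item[(b)] \textit{For $\mc S=\mc A(n,m)$, the candidates are $\Vir(n,k)$ with $3\le k<m$ and $k\equiv\pm m$ mod $2n$, together with the $E_6$ extension if $k=12$.}
\end{itemize}
\textit{Further candidates can occur in only two cases. For $\mc A(4,m)$ with $m>15$, they are $E_6$ extensions. For $\mc A_0(5,m)$ with $m>6$, they are $E_8$ extensions or $D$ extensions with $k=10$.}

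\textit{Proof.}

Let $V$ be a candidate, with MTC $\mc A_0(n',k)\boxtimes\mc Q$. We abbreviate Frobenius--Perron dimension to FP dimension.

First suppose $n\ge5$, and let $X$ be the image of $(3,1)$. It is self-dual and non-invertible. Its square contains $X$ and has at most three summands. Write $X=X_1\boxtimes X_2$. If both factors were non-invertible, the square would have at least four summands. So one factor is invertible, and $X\subset X\otimes X$ makes it trivial. Thus $X$ lies in one factor.

Suppose this factor is $\mc A_0(n',k)$, or is $\mc Q$ of type $A$. Then $X$ has odd label and its square contains the label $3$, so it generates the whole integer spin part. The FP dimension $n/(4\sin^2\frac\pi n)$ of $\mc A_0(n,m)$ determines $n$. After renaming, $V$ is therefore $\Vir(n,k)$ or one of its extensions in the table. By its FP dimension, $X$ is $(3,1)$, or possibly $(n-3,1)$ for even $n$. Both have quantum dimension $1+2\cos\frac{2\pi k}n$. Matching gives $k\equiv\pm m$ mod $n$.

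Suppose instead $X\in\mc Q$ with $V$ extended. Ising has no such object, and Fibonacci forces $n=5$. In type $D$, the simple objects are the odd labels $b<k/2$ and two objects $(k/2)_\pm$ of FP dimension $1/(2\sin\frac\pi k)$. For $k=6$ all are invertible. For $k\ge10$ only the unit is, so $n$ is odd. The simple objects generated by $X$ then have distinct FP dimensions. A label $b>1$ generates the label $3$, and hence both of $(k/2)_\pm$, so no such label occurs. Thus $X$ is one of $(k/2)_\pm$ and generates a category of rank two. This forces $n=5$ and $k=10$. In these exceptional cases there is no invertible line of order two, so $\mc S=\mc A_0(5,m)$. Also $30\le n'k<5m$, so $m>6$.

For (b) with $n\ge5$, let $Y$ be the image of $(2,1)$. Suppose $V=\Vir(n,k)$. Counting simple objects gives $k\ge3$. Since $Y$ has FP dimension $2\cos\frac\pi n<2$ and $Y\otimes Y=1\oplus X$, it is $(2,1)$ or $(n-2,1)$. For odd $n$ the latter only generates $\mc A_0(n,k)$. For even $n$ the two have equal quantum dimensions. Matching $-2\cos\frac{\pi k}n$ gives $k\equiv\pm m$ mod $2n$. If $V$ is extended, the invertible line of order two in $\mc S$ forces type $E_6$. It is then the Ising fermion, which is induced from $(1,11)\sim(n-1,1)$. The copy of $\mc S$ is induced from $\mc A(n,12)$, and the same congruence follows.

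For $n=4$ we need an object of FP dimension $\sqrt2$. By Lemma 2 it exists only for $\Vir(4,k)$ and for $E_6$ extensions. In the first case its quantum dimension gives $k\equiv\pm m$ mod $8$. In the second, $60\le12n'<4m$.

Finally, the condition on $\ceff$ reads $k<m$. Conversely, the algebras in (a) and (b) contain the required subcategory by (\ref{dims}). $\square$

\section{Free energy and central charge}\label{B}
Let $s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $t=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.\newline

\textbf{Lemma 3.} \textit{Let $\ell$ be an odd prime and $\pi$ a unitary representation of $SL_2(\mbb Z/\ell^K)$. Let $P_\lambda$ project onto the $\lambda$-eigenspace of $\pi(t)$. For $\lambda,\lambda'\ne1$,
\[ \|P_{\lambda'}\pi(s)P_\lambda\|\le2/\sqrt\ell. \]
If $\lambda'=\lambda$ has order at least $\ell^2$, the norm is at most $2/\ell$.}

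\textit{Proof.}

We may take $\pi$ irreducible and $K$ minimal.

Let $K=1$. Then $\pi$ occurs in the Weil representation on functions on $B=\mbb F_\ell\times\mbb F_\ell$ or $B=\mbb F_{\ell^2}$ \cite{Ta}. There $t$ multiplies by $\psi(u\bar u)$, and $s$ has kernel $\pm\ell^{-1}\psi(\pm\text{Tr}(w\bar u))$. Here $\psi$ is a nontrivial additive character, and we may take $\psi(1)=\lambda$. The two eigenspaces consist of functions on the group $B^1=\{u\bar u=1\}$ and on a coset $wB^1$, with $w$ invertible. The block between them is a convolution. Its singular values are
\[ \frac1\ell\Big|\sum_{u\in B^1}\chi(u)\psi(\text{Tr}(wu))\Big|, \]
where $\chi$ runs over the characters of $B^1$. These twisted Kloosterman sums have absolute value at most $2\sqrt\ell$. This is due to Weil \cite{We} for the first $B$, and to Li \cite{Li} for the second.

Let $K\ge2$. Take a unit $\lambda$-eigenvector $v$ of $t$, and a unit $\lambda'$-eigenvector $v'$ of $t'=s^{-1}ts$. We must bound $|\langle v',v\rangle|$. The normal subgroup $\{1+\ell^{K-1}Y\}$ is the additive group $\mathfrak{sl}_2(\mbb F_\ell)$. Label its characters by $\xi\in\mathfrak{sl}_2(\mbb F_\ell)$ using the trace form, and write $v=\sum v_\xi$ and $v'=\sum v'_\xi$. By Clifford's theorem, the $\xi$ occurring in $\pi$ form one conjugacy class. They are nonzero because $K$ is minimal.

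The eigenvalue of $t^{\ell^{K-1}}$ fixes the lower left entry of $\xi$ on the support of $v$. Likewise, the upper right entry is fixed on the support of $v'$. Since $\det\xi$ is also fixed, the supports share at most two points. If $\xi$ does not commute with $t$, its orbit under $t$ has $\ell$ points. The norm $\|v_\xi\|$ is constant on this orbit, so $\|v_\xi\|\le\ell^{-1/2}$. The same holds for $t'$ and $v'$. No nonzero $\xi$ commutes with both, so $|\langle v',v\rangle|\le2/\sqrt\ell$.

If $\lambda=\lambda'$, the two off-diagonal entries of a shared $\xi$ are negatives of each other. Such a nonzero $\xi$ commutes with neither $t$ nor $t'$, and we get $2/\ell$. An eigenvalue of order at least $\ell^2$ requires $K\ge2$. $\square$\newline

\textit{Proof of Theorem 3.}

The normalized $S$-matrix and $e^{-2\pi ic/24}\text{diag}(e^{2\pi ih_X})$ define a unitary representation $\rho$ of $SL_2(\mbb Z)$. It factors through
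\[ SL_2(\mbb Z/N)=\prod_\ell SL_2(\mbb Z/\ell^{K_\ell}), \]
where $N$ is the order of $\rho(t)$ \cite{DLN}. Write $s=\prod s_\ell$ and $t=\prod t_\ell$. The basis vector $e_1$ of the unit object is an eigenvector of $\rho(t_\ell)$, with an eigenvalue of order $\ell^{k_\ell}$. Let $P_\ell$ project onto that eigenspace. Operators belonging to different primes commute, so
\[ \frac1{|D|}=|\langle e_1,\rho(s)e_1\rangle|\le\prod_\ell\|P_\ell\rho(s_\ell)P_\ell\|. \]
Apply Lemma 3 at the odd primes with $k_\ell\ge1$, and bound the other factors by one. $\square$

\section{Minimality of $psu(2)_{27}$}\label{C}
For a cyclotomic integer $\alpha$, let $\Mm(\alpha)$ be the mean of $|\sigma(\alpha)|^2$ over its Galois conjugates. Call $\alpha$ \textit{ramified} if $29$ divides its conductor. We use two known facts.
\begin{itemize}
\item If $\alpha\ne0$ then $\Mm(\alpha)\ge1$. If $\alpha$ is also not a root of unity, then $\Mm(\alpha)\ge\frac32$ \cite{Ca}.
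\item Let $d$ be a real cyclotomic integer with $d\ge|\sigma(d)|$ for all $\sigma$. If $2<d<\frac{76}{33}$, then $d$ is $\frac{\sqrt3+\sqrt7}2$, $\sqrt5$, $1+2\cos\frac{2\pi}7$, $\frac{1+\sqrt5}{\sqrt2}$, or $\frac{1+\sqrt{13}}2$ \cite{CMS}. None of these is ramified.
\end{itemize}

\textbf{Lemma 4.} \textit{Let $d>2$ be a ramified real cyclotomic integer with $d\ge|\sigma(d)|$ for all $\sigma$. Then either $\Mm(d)\ge\frac{25}7$ and $d^2>5.3$, or $\Mm(d)\ge\frac{39}{14}$ and $d^2>7.6$.}

\textit{Proof.}

The second fact gives $d^2>5.3$. Let $N$ be the conductor, $29^k$ the power of $29$ in it, and $\zeta$ a primitive $29^k$-th root of unity. Write $d=\sum_{i=0}^{28}a_i\zeta^i$ with $a_i\in\mbb Z[e^{2\pi i\cdot29/N}]$. Averaging over conjugates gives Cassels's formulas
\[ \Mm(d)=\frac1{28}\sum_{i<j}\Mm(a_i-a_j)\quad(k=1),\qquad\Mm(d)=\sum_i\Mm(a_i)\quad(k\ge2). \]
For $k=1$, shift the $a_i$ so that their most frequent value is zero. If at least four $a_i$ are nonzero, then $\Mm(d)\ge\frac{25}7$. Indeed, for $k=1$ at least $4\cdot25$ pairs are unequal.

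Otherwise, reality gives $d=a_0+a\zeta^i+\bar a\zeta^{-i}$ with $a\ne0$, $i\ne0$, and $a_0$ real. Conjugation can bring the phase of the middle term within $\frac{2\pi}{29}$ of any given angle. Hence
\[ d\ge|\tau(a_0)|+2|\tau(a)|\cos\tfrac{2\pi}{29}\quad\text{for every automorphism }\tau. \]
If $a_0\ne0$, then $\Mm(d)\ge\frac{3\cdot26}{28}=\frac{39}{14}$. Averaging over $\tau$, and using that norms are at least one, gives $d>2.95$. If $a_0=0$, then $a$ is not a root of unity because $d>2$. So $\Mm(d)\ge\frac{27\cdot3}{28}>\frac{39}{14}$. The nonzero algebraic integer $|a|^2-1$ has a conjugate outside $(-1,1)$, so some $|\tau(a)|^2\ge2$. Thus $d^2\ge8\cos^2\frac{2\pi}{29}>7.6$. $\square$\newline

\textit{Proof of Theorem 4.}

Assume $D^2\le D_*^2<620.3$. We show that $\mc E$ is $psu(2)_{27}$ or its complex conjugate.

Condensing a nontrivial Tannakian subcategory preserves $c$ and the positivity of dimensions \cite{DGNO}. If $\mc E$ is a nontrivial Deligne product, one factor satisfies the hypothesis. Each of these reductions at least halves $D^2$. It suffices to treat the case where neither is possible. Our conclusion then gives $D^2=D_*^2$, so no reduction can have taken place.

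Write $u_X=d_X^2$, and let $\lambda_X$ be the eigenvalue of $\rho(t_{29})$ on the basis vector $e_X$. By hypothesis $\lambda_1\ne1$. Since $S_{1X}=d_X/D$, Lemma 3 gives
\begin{equation}
u_X\le\frac{4D^2}{29}<85.6\qquad\text{if }\lambda_X\ne1.\label{umax}
\end{equation}

We recall the Galois symmetry \cite{DLN}. An automorphism $\sigma$ raising roots of unity to the power $a$ permutes the simple objects, and
\[ \sigma(S_{XY})=\pm S_{\sigma X,Y},\qquad\lambda_{\sigma X}=\lambda_X^{a^2},\qquad\sigma(S)=\rho(\text{diag}(a,a^{-1}))S. \]
Let $\mbb K$ be the field generated by the $d_X$. The orbit $O$ of the unit has $g=[\mbb K:\mbb Q]$ elements. An automorphism fixing the unit has $a\equiv\pm1$ mod $29$. So $\mbb K$ contains $\cos\frac{2\pi}{29}$, and $14$ divides $g$. We also have
\begin{equation}
\sigma(D^2)=\frac{D^2}{u_{\sigma1}},\qquad\tau(u_{\sigma1})=\frac{u_{\tau\sigma1}}{u_{\tau1}}.\label{cocycle}
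\end{equation}
In particular, dimensions in $O$ are units. Averaging the first equation gives the identity on which the proof rests:
\begin{equation}
\sum_X\Mm(d_X)=\kappa\sum_{X\in O}\frac1{u_X},\qquad\kappa:=\frac{D^2}g.\label{mean}
\end{equation}
Let $I$ be the group of automorphisms fixing all roots of unity of order prime to $29$. Call $X$ ramified if $d_X$ is, i.e., if $I$ moves $d_X$.\newline

\underline{i) A ramified object with $d_X\le2$ gives $psu(2)_{27}$.}

By Kronecker's theorem, $d_X=2\cos\frac\pi k$, and $29$ divides $k$. Starting from the unit, tensor alternately with $X$ and $X^*$. The resulting bipartite graph has a positive eigenvector, given by the dimensions, with eigenvalue $d_X$. So it is a Dynkin diagram with Coxeter number $k$, necessarily of type $A$ or $D$. All dimensions are at least one. The even vertices therefore contribute to $D^2$ at least $k/(4\sin^2\frac\pi k)$ in type $A$. In type $D$ they contribute at least half of this, and $k\ge58$.

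The assumption $D^2\le D_*^2$ forces $k=29$, $D^2=D_*^2$, and rank $14$. Then $O$ contains all simple objects. An MTC with transitive Galois action is a product of Galois conjugates of $psu(2)_{\ell-2}$ for distinct primes $\ell\ge5$ \cite{NWZ}. So $\mc E$ is a conjugate of $psu(2)_{27}$, and positivity leaves the two stated ones.

From now on we assume all ramified objects have $d_X>2$, so that Lemma 4 applies to them. We derive a contradiction.\newline

\underline{ii) Every $X\ne1$ is ramified.}

Let $\mc T$ be generated by the objects $\sigma1$ with $\sigma\in I$. We have $S_{X,\sigma1}/S_{1,\sigma1}=\sigma(d_X)$. So the simple objects of the centralizer $\mc T'$ are exactly the unramified ones. The category $\mc T\cap\mc T'$ is symmetric and has no nontrivial Tannakian subcategory. It is therefore trivial or generated by one fermion $f$ \cite{DGNO}. In the first case $\mc E=\mc T\boxtimes\mc T'$, so $\mc T'$ is trivial, as claimed.

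In the second case, $D^2(\mc T)=D^2/D^2(\mc T')\le D^2/2$. The simple objects of $\mc T$ come in pairs $\{Y,f\otimes Y\}$. The unnormalized $S$-matrix on pairs is $\sqrt{D^2(\mc T)/2}$ times a unitary matrix \cite{super}. Its columns thus give all characters of the fusion ring of $\mc T$ with $f\mapsto1$. Each conjugate $\tau(d)$ of the dimension character belongs to a pair $Y$, and then $\tau(D^2(\mc T))=D^2(\mc T)/u_Y$. Let $g'$ be the number of these pairs. We have $g'\ge14$, because $\lambda_{\sigma1}$ takes at least $14$ values for $\sigma\in I$. Averaging as in (\ref{mean}) and keeping only these pairs, we get
\[ \sum_Y\Big(\Mm(d_Y)-\frac{\kappa'}{u_Y}\Big)\le0,\qquad\kappa'=\frac{D^2(\mc T)}{2g'}<11.1. \]
The unit contributes more than $-10.1$. The other pairs are ramified, and each contributes more than $1.3$ by Lemma 4. There are at least $13$ of them, a contradiction.\newline

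\underline{iii) If $g\le28$, at least $14$ objects outside $O$ have $\lambda_X\ne1$.}

The orbit of such an object has at least $14$ elements, so suppose there is none. Since $g\le28$, $\lambda_1$ has order exactly $29$. All $\lambda_X$ are then $1$ or $\lambda_1^{a^2}$, so the factor at $29$ acts through $SL_2(\mbb F_{29})$. By the character table of this group, the only nontrivial irreducible representations with these eigenvalues are the two halves of one Weil representation on functions on $\mbb F_{29}$. There $t$ multiplies by $\psi(y^2)$, with $\psi(1)=\lambda_1$.

We can therefore write $e_1=\delta_1\otimes v_++\delta_{-1}\otimes v_-$, with the other primes acting on the second factor. In the Weil representation, $s$ is a Fourier transform and $\text{diag}(a,a^{-1})$ is a dilation up to sign. So the conjugates of $1/D$ under $I$ are
\[ \pm\big(\alpha\psi(2a)+\beta\psi(-2a)\big),\qquad a\in\mbb F_{29}^\times, \]
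with constants $\alpha,\beta$ and $|\alpha|\le29^{-1/2}$. They are real, so $\beta=\bar\alpha$. Their absolute values are $2|\alpha||\sin(\frac{\pi j}{29}+\varphi)|$, where $j$ runs over all residues mod $29$ but one. The least of them is $1/D$ by (\ref{cocycle}). One of the angles lies within $\frac\pi{29}$ of a zero of the sine, so $1/D\le2\sin\frac\pi{29}/\sqrt{29}=1/D_*$.

By our assumption, equality holds. This forces the angles to be $\frac{\pi j}{29}$ with $j\ne0$. Then (\ref{cocycle}) gives an object of dimension $\sin\frac{2\pi}{29}/\sin\frac\pi{29}=2\cos\frac\pi{29}$, which we have excluded.\newline

\underline{iv) $g\ge28$ is impossible.}

Move all terms of (\ref{mean}) to the left, and use Lemma 4. If $g\ge42$, then $\kappa<14.8$. The unit contributes more than $-13.8$, and each other member of $O$ more than $0.7$. The sum is positive. If $g=28$, then $\kappa<22.16$, and each nontrivial member of $O$ contributes more than $-0.61$. With the objects from iii), the sum exceeds
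\[ -21.16-27\cdot0.61+14\cdot\tfrac{39}{14}=1.37. \]
Both cases contradict (\ref{mean}).\newline

\underline{v) $g=14$ is impossible.}

Now every dimension is $d=\sum_ia_i\zeta^i$, with $\zeta=e^{2\pi i/29}$ and $a_i=a_{-i}\in\mbb Z$. Put
\[ q:=14\,\Mm(d)=\frac12\sum_{i<j}(a_i-a_j)^2. \]
This is the sum of the fourteen conjugates of $u=d^2$.

We first list the irrational $d$ with $q<68$. Make the most frequent coefficient zero. At most five coefficients are then nonzero, since otherwise $q\ge6\cdot23/2$. Hence $q\ge12\sum a_i^2$, and $\sum a_i^2\le5$. With $c_i=\zeta^i+\zeta^{-i}$, the possibilities up to sign are
\begin{center}
\begin{tabular}{c|cccccc}
$d$&$c_i$&$1+c_i$&$1-c_i$&$c_i+c_j$&$c_i-c_j$&$1+c_i+c_j$\\\hline
$q$&$27$&$39$&$43$&$50$&$58$&$60$
\end{tabular}
\end{center}
The first is excluded by $d>2$. A dimension is the largest of its conjugates in absolute value. So the second and third give only $d=1+2\cos\frac{2\pi}{29}$ and $d=1+2\cos\frac\pi{29}$. We call these two values \textit{special}. They have $8.72<u<8.73$ and $8.92<u<8.94$, respectively.

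Next we show
\begin{equation}
q_X\ge0.85\,u_X+31.5\qquad\text{if }X\ne1\text{ and }u_X<85.6.\label{line}
\end{equation}
For the special values this is immediate. Otherwise $q\ge50$, which suffices for $u\le21$. For larger $u$, shift the least coefficient to zero, and let $n_k$ count the $i$ with $a_i\ge k$. A sum of $n_k$ distinct $29$th roots of unity has absolute value at most $\sin\frac{\pi n_k}{29}/\sin\frac\pi{29}$. Thus
\[ q\ge\frac12\sum_{k\ge1}n_k(29-n_k),\qquad d\le\sum_{k\ge1}\frac{\sin\frac{\pi n_k}{29}}{\sin\frac\pi{29}}. \]
The inequality $\sin\pi y\le4y(1-y)$ on $[0,1]$ gives $q\ge\frac{841}8\sin\frac\pi{29}\cdot d>11.36\sqrt u$. This implies (\ref{line}) at $u=21$ and at $u=85.6$, and hence between them by concavity.

For $X\in O\setminus\{1\}$, define
\[ w_X:=q_X-0.85\,u_X-\frac{620.3}{u_X}. \]
By (\ref{umax}), the bound (\ref{line}) applies to $X$. It gives $w_X>-40$ for the special values. We claim $w_X>-23$ otherwise. For $u\ge13$ this again follows from (\ref{line}). For $u<13$, the function $0.85u+620.3/u$ is decreasing, so lower bounds on $u$ suffice. There are three cases.
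\begin{itemize}
\item $q=58$. This does not occur, because $c_i-c_j$ is divisible by $1-\zeta$ and is not a unit.
\item $q=50$ or $60$. Since $6^2>29$, the pigeonhole principle lets us rescale any two nonzero residues mod $29$ by a common factor to absolute values at most $5$. Apply this to $i+j$ and $i-j$, using $|c_i+c_j|=4|\cos\frac{\pi(i+j)}{29}\cos\frac{\pi(i-j)}{29}|$. The two absolute values differ, so $d\ge4\cos\frac{4\pi}{29}\cos\frac{5\pi}{29}>3.1$. For $1+c_i+c_j$, apply it to $i$ and $j$ to get $d\ge1+c_4+c_5>3.2$. In both cases $u>9.6$, and $w_X>-23$.
\item $q\ge68$. Suppose $u<8$. By (\ref{cocycle}), the fourteen conjugates $v$ of $u$ have product one. By (\ref{cocycle}), (\ref{umax}) and Lemma 4, thirteen lie in $[\frac{5.3}{85.6},8]$ and the last lies in $[\frac1{85.6},8]$. On these intervals,
\[ \ln v\ge0.61v-2.83\quad\text{and}\quad\ln v\ge0.61v-4.46, \]
respectively, by concavity and a check at the endpoints. Summing gives $0.61q\le41.25$, so $q<68$. Hence $u\ge8$, and $w_X>-17$.
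\end{itemize}

The dimensions in $O$ are distinct. Indeed, $u_{\sigma1}=u_{\tau1}$ makes $\sigma^{-1}\tau$ fix $D^2$. Then $\sigma^{-1}\tau1$ has dimension one, and it is the unit by ii). So at most two members of $O$ are special.

Finally, put $Z=\sum_{X\in O}u_X^{-1}\ge1$. Equation (\ref{mean}) reads $\sum_Xq_X=D^2Z$, and $\sum_Xu_X=D^2$. Therefore
\[ \sum_X(q_X-0.85\,u_X)=D^2(Z-0.85)\le620.3\,(Z-0.85). \]
Every term on the left is non-negative. The unit gives $13.15$. The fourteen objects from iii) give at least $31.5$ each, by (\ref{umax}) and (\ref{line}). Moving everything to the left, we obtain
\begin{align*}
0&\ge13.15-620.3\cdot0.15+14\cdot31.5+\sum_{X\in O\setminus\{1\}}w_X\\
&>361-2\cdot40-11\cdot23=28.
\end{align*}
This contradiction leaves only case i). The two MTCs found there have $c=\pm\frac{110}{29}$ mod $8$, which proves the last assertion. $\square$

\end{document}
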